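\documentclass[twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp bounds on structure formation in mimetic gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonlinear collapse in mimetic gravity without choosing a form for the potential. On a flat expanding background that starts in matter domination, we show that the potential enters the exact spherical collapse problem through a single function, and that the critical overdensity $\delta_c$ is monotonic in this function. It follows that $3/2<\delta_c<3\pi^2/16$ for every potential. If the vacuum energy supplied by the potential is nonnegative, $\delta_c$ never exceeds the Einstein-de Sitter value $1.686$. If this energy is also nondecreasing, $\delta_c$ is at least the $\Lambda$CDM threshold at the same deceleration parameter, and hence lies between $1.629$ and $1.687$. For nonincreasing vacuum energy the comparison with $\Lambda$CDM is reversed. The exact constants in these bounds are optimal. We also obtain optimal bounds on the nonlinear density of overdense regions and voids. We then drop all symmetry assumptions and prove, for nonnegative nondecreasing vacuum energy, that no fluid element remains regular once its linear contrast reaches $\delta_c$. Finally, we bound the Press-Schechter mass function. The spherical results apply equally to dark energy with zero sound speed and any equation of state.
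\end{abstract}

\maketitle

\section{Introduction\label{Intro}}

General Relativity accounts for the expansion of the universe and for its large scale structure only after dark matter (DM) and dark energy (DE) are added to the known matter. The nature of these two components is unknown. This has motivated theories in which one or both arise from the gravitational sector.

Mimetic gravity is among the simplest of these. Isolating the conformal mode of the metric in a scalar field $\Phi$ produces a pressureless component that behaves as DM \cite{CM}. With a potential $V(\Phi)$ the same field also acts as DE and can reproduce any expansion history \cite{CMV}. The resulting fluid has pressure but moves on geodesics \cite{LSV}, as do quintessence with zero sound speed \cite{Crem} and the geodesic interacting vacuum \cite{Wands}. Because $V$ is a free function, it is important to know which predictions hold for all potentials.

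The abundance of halos is usually estimated from the spherical collapse (SC) model \cite{GG,PS}. Its central quantity is the critical overdensity $\delta_c$, the linearly extrapolated contrast of a region at the moment it collapses. In the Einstein-de Sitter (EdS) universe it equals
\begin{equation}
\delta_E=\frac{3}{20}(12\pi)^{2/3}\simeq1.686 .
\end{equation}
Exact results exist for open universes \cite{LC} and for $\Lambda$CDM \cite{ECF}. For evolving DE, $\delta_c$ has been computed numerically, one model at a time \cite{Pace1,Pace2,Mead}, and is found to stay close to $\delta_E$. This insensitivity is usually explained approximately, by taking the growth factor as the time variable \cite{NC}. A related near universality of spherical flows has recently been studied in \cite{Marra}.

For fluids of the mimetic type, the linear problem has been studied in \cite{LSV,SV,MOS} and is solvable by quadratures. The closest nonlinear work is that of Creminelli et al.\ \cite{Crem}, who derived the exact top-hat equations at zero sound speed and integrated them numerically for a constant equation of state. Farsi and Sheykhi \cite{FS} applied the SC formalism to a one-parameter family of mimetic potentials. They worked in the linear regime and used the result to estimate $\delta_c$ and the mass function.

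Our work differs from these in that the potential is arbitrary and the conclusions are exact nonlinear inequalities. We find the optimal range of $\delta_c$ over all potentials, and optimal bounds within the classes relevant to DE. To our knowledge no such bounds have been established before. We also extend the collapse criterion beyond spherical symmetry, and we correct the growth equation and the threshold of \cite{FS}.

The paper is organized as follows. Section \ref{MC} sets up the field equations and the background. Section \ref{GP} reduces the growth of spherical perturbations to one equation and derives a comparison principle. Section \ref{CO} bounds the critical overdensity and the nonlinear density. Section \ref{NS} treats collapse without symmetry, and section \ref{MN} the mass function. We conclude in section \ref{CD}.

\section{Mimetic cosmology\label{MC}}

We use the conventions of \cite{FS}, with $8\pi G=1$ and signature $(+,-,-,-)$. The field equations are
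\begin{eqnarray}
&&G_{\mu\nu}+\lambda\,\partial_\mu\Phi\partial_\nu\Phi+g_{\mu\nu}V(\Phi)=T_{\mu\nu},\label{E1}\\
&&g^{\mu\nu}\partial_\mu\Phi\partial_\nu\Phi=1,\label{E2}\\
&&\nabla^\mu(\lambda\partial_\mu\Phi)+\frac{dV}{d\Phi}=0,\label{E3}
\end{eqnarray}
where $\lambda$ is a Lagrange multiplier. By Eq.~(\ref{E2}), $\partial_\mu\Phi$ is tangent to an irrotational geodesic congruence, and $t=\Phi$ is proper time along it. We take the matter to be conserved dust comoving with this congruence, $T_{\mu\nu}=\rho_m\partial_\mu\Phi\partial_\nu\Phi$. Both flows are geodesic, so this is only a condition on the initial data. It is convenient to write
\begin{equation}
U\equiv-V .
\end{equation}
Gravity is then sourced by dust of density $\rho_m-\lambda$ and by a vacuum energy $U(t)$. The latter is uniform on each slice of constant $\Phi$, however large the density contrast. We make no assumption on the sign of $\lambda$.

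For a flat Friedmann-Robertson-Walker background with scale factor $a$ and $H=\dot a/a$,
\begin{equation}
3H^2=\rho_m-\lambda+U,\qquad 2\dot H+3H^2=U.\label{Fr}
\end{equation}
The density parameter of the potential and the deceleration parameter are
\begin{equation}
\Omega_V=\frac{U}{3H^2},\qquad q=\frac{1-3\Omega_V}{2}.\label{q}
\end{equation}
The second of Eqs.~(\ref{Fr}) can also be written as
\begin{equation}
\frac{dE}{d(a^3)}=U,\qquad E\equiv3H^2a^3 .\label{Eeq}
\end{equation}
Read backwards, it shows that every smooth expansion history is produced by some potential.

Throughout we assume the following. The potential is continuously differentiable for $\Phi>0$. The background expands, $H>0$, up to the time considered. It starts in matter domination, meaning that $E$ tends to a positive constant and $\Omega_V\to0$ as $t\to0$, so that $a\propto t^{2/3}$ at early times.

The family studied in \cite{FS} has $\lambda\propto a^{-3(1+\beta)}$ and $V=-\beta\lambda/(1+\beta)$ on the background. In terms of $\rho_X=-\lambda-V$,
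\begin{equation}
3H^2=\rho_m+\rho_X,\quad \rho_X\propto a^{-3(1+\beta)},\quad U=-\beta\rho_X .\label{beta}
\end{equation}
For $\rho_X>0$ and $\beta<0$ we have $U>0$. It is nondecreasing for $\beta\le-1$ and nonincreasing for $-1\le\beta<0$.

\section{Growth of perturbations in mimetic cosmology\label{GP}}

A spherically symmetric solution can be written as
\begin{equation}
ds^2=dt^2-\frac{[\partial_r(ra_p)]^2}{1-k(r)r^2}\,dr^2-r^2a_p^2\,d\Omega^2 ,
\end{equation}
where $a_p(t,r)$ is the scale factor of the shell $r$. The radial component of Eq.~(\ref{E1}) is
\begin{equation}
2a_p\ddot a_p+\dot a_p^2+k=U(t)\,a_p^2 ,\label{shell}
\end{equation}
and the time component determines $\lambda$. This is Szafron's equation for a fluid with uniform pressure \cite{Szafron}. For a top-hat it is equivalent to the system of \cite{Crem}. Each shell evolves independently until shells cross.

Note that the same function $U(t)$ appears inside and outside the perturbation. In \cite{FS} the background relation $\lambda\propto a^{-3(1+\beta)}$ is imposed again inside, with $a$ replaced by $a_p$. That would require a different function $V(\Phi)$ for each overdensity, so the growth equation obtained there does not follow from Eqs.~(\ref{E1})--(\ref{E3}) when $\beta\ne0$.

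The background equation is linear in $a^{3/2}$ \cite{CMV}, which suggests the variable
\begin{equation}
u=(a_p/a)^{3/2},\qquad 1+\delta_m=u^{-2}.
\end{equation}
Here $\delta_m$ is the mean contrast of conserved matter inside the shell. Equations (\ref{Fr}) and (\ref{shell}) give
\begin{equation}
\frac{d}{dt}\left(a^3\dot u\right)=-\frac34\,k\,a\,u^{-1/3}.\label{ueq}
\end{equation}
The growing mode is the solution with $u\to1$ as $t\to0$. The right-hand side is then integrable, so $a^3\dot u$ has a limit at $t=0$. This limit is zero because $a^{-3}$ is not integrable.

To first order in $k$ the contrast is therefore
\begin{equation}
\delta_L=\frac32kD,\quad D=\int_0^t\frac{P}{a^3}\,dt,\quad P=\int_0^t a\,dt ,\label{lin}
\end{equation}
which is equivalent to the matter growth function of \cite{SV}. We define two dimensionless background functions,
\begin{equation}
Q=\frac{HP}{a},\qquad \mu=\frac{d\ln D}{d\ln P}=\frac{P^2}{a^4D}.
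\end{equation}
Direct differentiation gives $d(a/H)=(2+q)\,dP$ and $d(P^2/a^4)=(2-4Q)\,dD$. Both $a/H$ and $P^2/a^4$ vanish at $t=0$, so
\begin{equation}
\frac1Q=\frac1P\int_0^P(2+q)\,dP,\quad
\mu=\frac1D\int_0^D(2-4Q)\,dD .\label{avg}
\end{equation}
Since $Q>0$, every potential has
\begin{equation}
0<\mu<2 .\label{mu1}
\end{equation}
If $U\ge0$, then $q\le1/2$, and Eqs.~(\ref{avg}) give $Q\ge2/5$ and $\mu\le2/5$. The opposite sign is treated in the same way. Thus
\begin{equation}
U\ge0\Rightarrow\mu\le\tfrac25,\qquad U\le0\Rightarrow\mu\ge\tfrac25 ,\label{mu2}
\end{equation}
with equality only if $U$ has vanished at all earlier times. In particular, for $U\ge0$ the growth rate $d\ln D/d\ln a=\mu/Q$ never exceeds unity.

We now turn to the nonlinear problem. Fix a final time $t$, put $\Delta=\delta_L(t)$, and label earlier times $t'$ by $x=D(t')/D(t)\in(0,1]$. Integrating Eq.~(\ref{ueq}) once, and denoting $d/dx$ by a prime, we find
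\begin{equation}
u'=-\frac{\Delta}{2}\,A_\mu[u^{-1/3}],\qquad u(0)=1,\label{master}
\end{equation}
where $A_\mu$ is the running average
\begin{eqnarray}
A_\mu[g](x)&=&\frac1{P(x)}\int_0^x g\,dP\nonumber\\
&=&g(x)-\int_0^x\frac{P(y)}{P(x)}\,g'(y)\,dy ,\label{A}\\
\frac{P(y)}{P(x)}&=&\exp\left[-\int_y^x\frac{dz}{z\,\mu(z)}\right].\label{kernel}
\end{eqnarray}
The potential enters only through the profile $\mu(x)$. We consider Eq.~(\ref{master}) for any continuous profile with values in $(0,2]$, and also for $\mu\equiv0$, with $A_0[g]=g$. Picard iteration gives a unique solution for as long as $u>0$. Collapse corresponds to $u=0$, and we define
\begin{equation}
\delta_c[\mu]=\sup\{\Delta:\ u>0\ \text{on}\ [0,1]\}.
\end{equation}

Our main tool is a comparison principle. Let $\Delta>0$ and let $u$ solve Eq.~(\ref{master}). Let $\tilde u$ be a positive $C^1$ function with
\begin{equation}
\tilde u'\le-\frac\Delta2A_\mu[\tilde u^{-1/3}],\qquad\tilde u(0)=1 .\label{sub}
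\end{equation}
On a compact interval where both are positive, $d=\tilde u-u$ satisfies
\begin{equation}
d'\le\frac\Delta2A_\mu[u^{-1/3}-\tilde u^{-1/3}]\le C\max_{[0,x]}d_+ ,
\end{equation}
where $d_+=\max(d,0)$ and $C$ is a constant. Gronwall's inequality gives $d\le0$, and the first inequality then gives $d'\le0$. Hence
\begin{equation}
\tilde u\le u,\qquad \tilde u'\le u' ,\label{comp}
\end{equation}
and $u$ stays positive as long as $\tilde u$ does. A solution with larger amplitude satisfies Eq.~(\ref{sub}) strictly, so it lies strictly below $u$, with a nondecreasing gap.

We also need continuity. Let $\Delta_n\to\Delta$, and let $\mu_n\to\mu$ uniformly on compact subsets of $(0,1]$. Take an interval $[0,x_1]$ on which the limiting solution $u$ is positive. By Eqs.~(\ref{A}) and (\ref{kernel}), $A_{\mu_n}[u^{-1/3}]$ converges boundedly to $A_\mu[u^{-1/3}]$. Gronwall's inequality then shows that $u_n\to u$ uniformly on $[0,x_1]$.

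For $\Delta>0$ this has two consequences. If $u>0$ on $[0,1]$, the same holds for $u_n$ at large $n$. If $u$ vanishes before $x=1$, so does $u_n$, because it becomes arbitrarily small and $u_n'\le-\Delta_n/2$. Therefore the shell with $\Delta=\delta_c$ collapses exactly at $x=1$, and shells with larger amplitude collapse earlier. Moreover $\delta_c[\mu_n]\to\delta_c[\mu]$.

Finally, consider two profiles $\mu_1\le\mu_2$, with solutions $u_1$ and $u_2$ at the same $\Delta>0$. The function $u_1^{-1/3}$ is strictly increasing, and the kernel (\ref{kernel}) increases with $\mu$. Hence $A_{\mu_1}[u_1^{-1/3}]\ge A_{\mu_2}[u_1^{-1/3}]$, strictly wherever $\mu_1<\mu_2$. So $u_1$ satisfies Eq.~(\ref{sub}) for $\mu_2$, and we arrive at
\begin{equation}
\mu_1\le\mu_2\ \Rightarrow\ u_1\le u_2,\quad\delta_c[\mu_1]\le\delta_c[\mu_2].\label{mono}
\end{equation}
The last inequality is strict unless the profiles coincide. Indeed, at $\Delta=\delta_c[\mu_1]$ the gap $u_2-u_1$ is nondecreasing and not identically zero, so $u_2(1)>0$.

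\section{Critical overdensity and nonlinear density\label{CO}}

Three constant profiles can be solved exactly. For $\mu\equiv0$, Eq.~(\ref{master}) gives
\begin{equation}
u^{4/3}=1-\tfrac23\Delta x,\qquad\delta_c[0]=\tfrac32 .\label{mu0}
\end{equation}
The profile $\mu\equiv2/5$ is the EdS universe, so $\delta_c[2/5]=\delta_E$. For $\mu\equiv2$ we have $P\propto\xi\equiv\sqrt x$, and
\begin{equation}
\frac{d^2u}{d\xi^2}=-\Delta u^{-1/3},\qquad
\left(\frac{du}{d\xi}\right)^2=3\Delta(1-u^{2/3}).
\end{equation}
Collapse at $\xi=1$ requires
\begin{equation}
\sqrt{3\Delta}=\int_0^1\frac{du}{\sqrt{1-u^{2/3}}}=\frac{3\pi}{4},
\end{equation}
so $\delta_c[2]=3\pi^2/16$. Combining Eqs.~(\ref{mu1}) and (\ref{mono}), we obtain for every potential and at every redshift
\begin{equation}
\frac32<\delta_c<\frac{3\pi^2}{16}\simeq1.851 .\label{R1}
\end{equation}
In the same way, Eq.~(\ref{mu2}) gives
\begin{equation}
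U\ge0\Rightarrow\delta_c\le\delta_E,\qquad U\le0\Rightarrow\delta_c\ge\delta_E ,\label{R2}
\end{equation}
with equality only if $U$ vanishes up to the time of collapse.

Both ends of Eq.~(\ref{R1}) are optimal. Suppose that $q$ tends to a constant $q_*$ and that $D\to\infty$ at late times. Then Eqs.~(\ref{avg}) give $Q\to1/(2+q_*)$ and $\mu\to\mu_*=2q_*/(2+q_*)$. By continuity, $\delta_c\to\delta_c[\mu_*]$.

The model (\ref{beta}) with $\beta=-1/3$ has $q_*=0$ and $D\propto\ln t$ at late times. It therefore approaches $3/2$, with a potential that is positive and decreasing. For the other end, let $q$ rise from $1/2$ to a constant $q_*$. Then $U\le0$ and $D\propto t^{2q_*/(1+q_*)}$ at late times, and $\delta_c[\mu_*]\to3\pi^2/16$ as $q_*\to\infty$.

\medskip
A much narrower range holds when $U\ge0$ is monotonic. To find it we compare with flat $\Lambda$CDM, for which $E$ is an affine function of $a^3$. We label the epochs of $\Lambda$CDM by $\Omega=\Omega_\Lambda\in[0,1)$.

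By Eqs.~(\ref{avg}), $Q_\Lambda(\Omega)$ increases strictly from $2/5$ to $1$. Likewise $\mu_\Lambda(\Omega)$ decreases strictly from $2/5$. It tends to $0$, because $P^2/a^4\to0$ at late times. A later epoch has a smaller $\mu$ at every $x$, so the $\Lambda$CDM threshold $\delta_\Lambda(\Omega)$ is strictly decreasing.

Its limit $\delta_\infty$ is easily computed. Choose units with $H^2=a^{-3}+1$. Then $\dot a_p^2=a_p^{-1}+a_p^2-k$, and a shell collapses in finite time exactly when $k>3\cdot2^{-2/3}$. The growth function is $D=H\int_0^ada/(aH)^3$ \cite{Heath}, which tends to $B(5/6,2/3)/3$, with $B$ the Euler beta function. Hence
\begin{equation}
\delta_\infty=3\cdot2^{-5/3}B\!\left(\tfrac56,\tfrac23\right)\simeq1.6298 .
\end{equation}
We set $\delta_\Lambda(\Omega)=\delta_\infty$ for $\Omega\ge1$.

Now let $U\ge0$ be nondecreasing. By Eq.~(\ref{Eeq}), $E$ is a convex function of $a^3$. At each time define $\hat\Omega\in[0,1)$ by $\mu_\Lambda(\hat\Omega)=\mu$. We first show that
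\begin{equation}
Q\ge Q_\Lambda(\hat\Omega),\qquad\hat\Omega\le\Omega_V .\label{claim}
\end{equation}

Suppose that $Q<1$ at the given time, and choose $\Omega_1$ with $Q_\Lambda(\Omega_1)=Q$. Consider the $\Lambda$CDM history $E_\Lambda$ that has the same $H$ at the same $a$, and has $\Omega_\Lambda=\Omega_1$ there. The two histories share the value of $P=\int da/H$ at this endpoint. So $E-E_\Lambda$ either vanishes identically or takes both signs at smaller $a$.

In the second case, since $E-E_\Lambda$ is convex and vanishes at the endpoint, it is first positive and then negative. In both cases its slope at the endpoint is nonnegative, which means $\Omega_V\ge\Omega_1$. The sign pattern also shows that $P(a)-P_\Lambda(a)$ first decreases from zero and then returns to zero. Thus $P(a)\le P_\Lambda(a)$, or equivalently $a(P)\ge a_\Lambda(P)$. It follows that
\begin{equation}
D=\int\frac{P\,dP}{a^4}\le D_\Lambda ,
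\end{equation}
and so $\mu\ge\mu_\Lambda(\Omega_1)$. Therefore $\hat\Omega\le\Omega_1$, which gives both parts of Eq.~(\ref{claim}).

Suppose instead that $Q\ge1$. The first part of Eq.~(\ref{claim}) is then trivial. If $\Omega_V$ were below $1$, the tangent to $E$ would be a $\Lambda$CDM history lying below $E$, and this would give $Q\le Q_\Lambda(\Omega_V)<1$. Hence $\Omega_V\ge1>\hat\Omega$, and Eq.~(\ref{claim}) holds again.

Differentiating the second of Eqs.~(\ref{avg}) and using Eq.~(\ref{claim}), we get
\begin{equation}
\frac{d\mu}{d\ln D}=2-4Q-\mu\le G(\mu),\label{G}
\end{equation}
where $G(\mu)=2-4Q_\Lambda(\hat\Omega)-\mu$. Equality holds in $\Lambda$CDM. We have $G<0$ for $\mu<2/5$ and $G(2/5)=0$, so $\mu$ is nonincreasing. The case $\mu(1)=2/5$ is EdS, and we may assume $\mu(1)<2/5$.

Let $n(\mu)$ be the value of $\ln D$ at which a fixed $\Lambda$CDM history passes through $\mu$, so that $dn/d\mu=1/G<0$. Wherever $\mu<2/5$, Eq.~(\ref{G}) reads $dn(\mu)/d\ln D\ge1$. Integrating from $x$ to $1$,
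\begin{equation}
n(\mu(x))\le n(\mu(1))+\ln x .
\end{equation}
Equality here defines the $\Lambda$CDM profile that ends at $\hat\Omega$. Since $n$ is decreasing, $\mu(x)$ lies above that profile. This is also true wherever $\mu(x)=2/5$. By Eq.~(\ref{mono}), $\delta_c\ge\delta_\Lambda(\hat\Omega)>\delta_\infty$. Using Eqs.~(\ref{R2}) and (\ref{claim}), we conclude that
\begin{equation}
\begin{gathered}
\delta_\Lambda(\Omega_V)\le\delta_c\le\delta_E,\qquad\delta_c>\delta_\infty\\
(U\ge0\ \text{nondecreasing}),
\end{gathered}\label{R3}
\end{equation}
where $\Omega_V$ is evaluated at the time of collapse.

If $U\ge0$ is nonincreasing, $E$ is concave with $E(0)>0$. Then $\Omega_V<1$ at all times, and $Q<1$ by Eqs.~(\ref{avg}). Unless $U\equiv0$, the potential is positive at early times, so $\mu<2/5$ throughout. The argument for $Q<1$ now applies with the comparisons reversed. It gives $Q\le Q_\Lambda(\hat\Omega)$, $\hat\Omega\ge\Omega_V$ and $dn(\mu)/d\ln D\le1$. Hence
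\begin{equation}
\tfrac32<\delta_c\le\delta_\Lambda(\Omega_V)\qquad(U\ge0\ \text{nonincreasing}).\label{R4}
\end{equation}

These bounds are also optimal. A constant potential attains $\delta_\Lambda$ and approaches $\delta_\infty$ at late times. A potential that is switched on just before collapse has $\mu$ uniformly close to $2/5$. It approaches $\delta_E$ at any prescribed value of $\Omega_V$.

By Eq.~(\ref{q}), fixing $\Omega_V$ is the same as fixing $q$. At a given deceleration parameter, $\Lambda$CDM therefore separates the increasing potentials from the decreasing ones. For example, $q=-0.55$ corresponds to $\Omega_V=0.7$, where the fit of \cite{NSuto} gives $\delta_\Lambda\simeq1.676$. All nonnegative nondecreasing potentials with this $q$ share the same threshold to within one percent.

\medskip
We next bound the density itself. Let $N_E(\Delta)$ be the EdS value of $1+\delta_m$. For $\Delta>0$ it is given by the cycloid
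\begin{equation}
N_E=\frac92\frac{(\eta-\sin\eta)^2}{(1-\cos\eta)^3},\quad
\Delta=\frac3{20}[6(\eta-\sin\eta)]^{2/3},
\end{equation}
and for $\Delta<0$ by its hyperbolic counterpart. For overdense regions, Eqs.~(\ref{mu2}) and (\ref{mono}) already place $u$ between the solutions with $\mu\equiv0$ and $\mu\equiv2/5$ when $U\ge0$.

Voids need a separate argument, because the comparison principle requires $\Delta>0$. For $\Delta<0$ put $s=|\Delta|x$ and $v=A_\mu[u^{-1/3}]$. Then
\begin{equation}
\frac{du}{ds}=\frac v2,\qquad\mu s\frac{dv}{ds}=u^{-1/3}-v .\label{void}
\end{equation}
Since $u$ increases, $v\ge u^{-1/3}$. The first equation then gives $u^{4/3}\ge1+2s/3$, and the second gives $dv/ds\le0$. Consider
\begin{equation}
I=\left(u+\frac{sv}3\right)^2-\frac53su^{2/3},\qquad I(0)=1 .
\end{equation}
Using Eqs.~(\ref{void}), we find
\begin{equation}
\frac{dI}{ds}=\frac53\left(u+\frac{sv}3\right)\left(\frac25-\mu\right)s\frac{dv}{ds}.
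\end{equation}
For $U\ge0$ this is nonpositive, so $I\le1$. In terms of $y=s^{3/2}u$, the inequality $I\le1$ reads
\begin{equation}
\frac{dy}{d(s^{3/2})}\le\sqrt{1+\tfrac53y^{2/3}},
\end{equation}
with equality in EdS. Separating variables shows that $u$ is at most its EdS value.

Hence, for $U\ge0$ and either sign of $\Delta$, every shell that has not collapsed obeys
\begin{equation}
N_E(\Delta)\le1+\delta_m\le\left(1-\tfrac23\Delta\right)^{-3/2}.\label{R5}
\end{equation}
The right-hand side is read as infinite for $\Delta\ge3/2$. It is Bernardeau's formula, known as the low density limit of SC and widely used as an approximation \cite{Bern}. Here it is a rigorous upper bound, and its derivation did not use the sign of $U$. The lower bound is attained for $U=0$, and the upper bound is approached for $\beta=-1/3$. As an example, a void with $1+\delta_m=0.2$ has a linear contrast between $-2.89$ and $-2.78$ for every nonnegative potential.

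\section{Collapse without spherical symmetry\label{NS}}

For ordinary dust, shear can only speed up collapse \cite{BJ}. That argument uses conservation of the gravitating mass, which fails here because the dust exchanges energy with the potential. We now show that the conclusion survives for nondecreasing $U\ge0$, in the full theory.

Consider any solution of Eqs.~(\ref{E1})--(\ref{E3}) with comoving matter, and follow one worldline. Define a local scale factor by $3\dot\ell/\ell=\nabla^\mu\partial_\mu\Phi$, so that $\rho_m\propto\ell^{-3}$. Let $\Sigma=\sigma_{\mu\nu}\sigma^{\mu\nu}\ge0$ be the square of the shear, and let $\mathcal M=(\rho_m-\lambda)\ell^3$. The Raychaudhuri equation and Eq.~(\ref{E3}) give
\begin{equation}
\ddot\ell=-\frac{\mathcal M}{6\ell^2}+\frac{U\ell}3-\frac{\Sigma\ell}3,\qquad
\dot{\mathcal M}=-\dot U\ell^3 .\label{Ray}
\end{equation}
In terms of $K=\mathcal M/(3\ell)+U\ell^2/3-\dot\ell^2$, these become
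\begin{equation}
2\ell\ddot\ell+\dot\ell^2+K+\tfrac23\Sigma\ell^2=U\ell^2,\quad
\dot K=\tfrac23\Sigma\ell\dot\ell .\label{K}
\end{equation}

We assume that the worldline starts in an overdense growing mode,
\begin{equation}
\ell/a\to1,\quad K\to k>0,\quad\Sigma\ell^2\to0\qquad(t\to0).\label{ic}
\end{equation}
This is the behavior of the quasi-isotropic solution \cite{LK}, in which the spatial metric tends to $a^2\gamma_{ij}$ and $6k$ is the local scalar curvature of $\gamma_{ij}$. We assign to the worldline the linear contrast $\delta_L=3kD/2$ and compare it with the top-hat $a_p$ that has the same $k$.

The function $\tilde u=(\ell/a)^{3/2}$ satisfies Eq.~(\ref{ueq}) with $k$ replaced by $K+\frac23\Sigma\ell^2$. As before, $a^3\dot{\tilde u}\to0$. Hence $\dot{\tilde u}=O(t^{-1/3})$, and $\dot\ell/\dot a\to1$ at early times. While the element expands, Eq.~(\ref{K}) gives $K\ge k$, so $\tilde u$ satisfies Eq.~(\ref{sub}). Equation (\ref{comp}) then yields $\tilde u\le u$ and $\dot{\tilde u}\le\dot u<0$. Therefore
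\begin{equation}
\ell\le a_p,\qquad0\le\dot\ell/\ell\le\dot a_p/a_p\label{exp}
\end{equation}
up to the first turnaround of the element. This holds for every potential. No element that stays regular turns around later than its top-hat.

Now let $U\ge0$ be nondecreasing, and suppose that the top-hat collapses at $t_c$. Its mass
\begin{equation}
\mathcal M_p=a_p\left(3\dot a_p^2+3k-Ua_p^2\right)
\end{equation}
is positive just before $t_c$. It is nonincreasing by Eq.~(\ref{Ray}), so it is positive at all earlier times. Put $d=a_p-\ell$ and $m=\mathcal M-\mathcal M_p$. Subtracting Eqs.~(\ref{Ray}) for the two solutions gives
\begin{eqnarray}
\ddot d&=&\frac{m}{6\ell^2}+\left[\frac{\mathcal M_p(a_p+\ell)}{6a_p^2\ell^2}+\frac U3\right]d+\frac{\Sigma\ell}3,\nonumber\\
\dot m&=&\dot U\,(a_p^2+a_p\ell+\ell^2)\,d .\label{coop}
\end{eqnarray}

At a sufficiently early time, Eq.~(\ref{exp}) gives $d\ge0$ and $\dot d\ge0$. Both masses tend to $E(0)$ as $t\to0$, so the second of Eqs.~(\ref{coop}) also gives $m\ge0$ at that time. Along the worldline, Eqs.~(\ref{coop}) form a linear system for $(d,\dot d,m)$ with nonnegative coefficients and a nonnegative source. Its Picard iterates are nonnegative, so the three inequalities persist. Thus $\ell\le a_p$ for as long as the solution is regular.

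Since $a_p\to0$ at $t_c$, the solution cannot be regular along the worldline up to and including $t_c$. Either $\rho_m$ diverges by then, or regularity is lost earlier in some other way. Together with Eq.~(\ref{R3}), this shows that every worldline satisfying Eq.~(\ref{ic}) and still regular at time $t$ has
\begin{equation}
\delta_L(t)<\delta_c(t)\le\delta_E .\label{R6}
\end{equation}
The top-hat itself shows that $\delta_c$ cannot be replaced by a smaller number. The result covers all the models (\ref{beta}) with $\beta\le-1$ and $\rho_X>0$.

\section{Mass function and cluster number counts\label{MN}}

In the Press-Schechter approximation \cite{PS}, the comoving density of halos with conserved mass $M$ is
\begin{equation}
\frac{dn}{dM}=-\sqrt{\frac2\pi}\,\frac{\rho_{m,0}}M\frac{d\ln\sigma}{dM}\,\nu e^{-\nu^2/2},\quad
\nu=\frac{\delta_c}{\sigma}.\label{PS}
\end{equation}
Here $\sigma(M,z)\propto D(z)$ is the rms linear contrast. It is fixed by the initial spectrum and the quadrature (\ref{lin}), so the only nonlinear input is $\delta_c$.

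The threshold used in \cite{FS} scales as $(1+z)^{-(A-1)/4}$, with $A=\sqrt{25-72\beta}$. For $\beta\le0$ it changes by at least a factor of two between $z=1$ and $z=0$. Equations (\ref{R1}) and (\ref{R2}) allow at most a factor $2\delta_E/3\simeq1.12$. That expression therefore cannot be the collapse threshold, and the mass functions based on it need to be revised.

The bounds of section \ref{CO} give a replacement that requires no nonlinear integration. Let $dn_E/dM$ be Eq.~(\ref{PS}) with the true $\sigma$ but with the fixed threshold $\delta_E$, and put $\nu_E=\delta_E/\sigma$. For $U\ge0$ we have $\epsilon\delta_E\le\delta_c\le\delta_E$, with $\epsilon=3/(2\delta_E)$ in general and $\epsilon=\delta_\Lambda(\Omega_V)/\delta_E$ for nondecreasing $U$. The function $\nu e^{-\nu^2/2}$ decreases for $\nu\ge1$. Hence, whenever $\epsilon\nu_E\ge1$,
\begin{equation}
1\le\frac{dn/dM}{dn_E/dM}\le\epsilon\,\exp\left[\frac{(1-\epsilon^2)\nu_E^2}{2}\right].\label{R7}
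\end{equation}
At fixed $\sigma$, the customary value $1.686$ thus never overestimates the Press-Schechter abundance of rare halos.

For $\nu_E=3$, the upper bound is about $2.3$ for a general nonnegative potential. It is about $1.3$ for a nondecreasing potential at any epoch, and about $1.05$ for a nondecreasing potential at $\Omega_V=0.7$.

The number of clusters per unit redshift in a mass bin is
\begin{equation}
\frac{dN}{dz}=\frac{4\pi\chi^2}{H}\int_{M_{\rm inf}}^{M_{\rm sup}}\frac{dn}{dM}\,dM,\quad
\chi=\int_0^z\frac{dz'}{H}.
\end{equation}
The prefactor depends only on the background. Integrating Eq.~(\ref{R7}) over the bin therefore bounds the number counts from both sides.

\section{Conclusion and discussion\label{CD}}

The mimetic potential can be chosen to produce any expansion history, but it has little freedom in how linear perturbations turn into nonlinear ones. We have traced this to the function $\mu$. It is obtained from the deceleration parameter by two successive averages, and it controls the collapse monotonically.

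For all potentials the critical overdensity lies between $3/2$ and $3\pi^2/16$. For nonnegative vacuum energy, the EdS value is its exact maximum and the nonlinear density obeys Eq.~(\ref{R5}). For monotonic nonnegative vacuum energy, the $\Lambda$CDM threshold at the same deceleration parameter is a lower or an upper bound, according to whether the energy increases or decreases. In the increasing case the threshold also limits the regular evolution of fluid elements with no symmetry.

The spherical results use only Eq.~(\ref{shell}). They therefore hold for any DE that is comoving with matter and has a uniform pressure $-U(t)$, including clustering quintessence with a time-dependent equation of state. They do not cover smooth DE, which obeys a different equation.

We have neglected radiation and have followed the flow only up to its first singularity. The continuation of the mimetic field through caustics is not addressed, and the statements on halo abundance hold within the Press-Schechter approximation. Whether Eq.~(\ref{R6}) extends to decreasing potentials remains open, since the second of Eqs.~(\ref{coop}) then has the opposite sign.

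\begin{thebibliography}{99}
\bibitem{CM} A. H. Chamseddine and V. Mukhanov, JHEP {\bf 11} (2013) 135.
\bibitem{CMV} A. H. Chamseddine, V. Mukhanov and A. Vikman, JCAP {\bf 06} (2014) 017, arXiv:1403.3961.
\bibitem{LSV} E. A. Lim, I. Sawicki and A. Vikman, JCAP {\bf 05} (2010) 012, arXiv:1003.5751.
\bibitem{Crem} P. Creminelli, G. D'Amico, J. Nore\~na, L. Senatore and F. Vernizzi, JCAP {\bf 03} (2010) 027, arXiv:0911.2701.
\bibitem{Wands} D. Wands, J. De-Santiago and Y. Wang, Class. Quantum Grav. {\bf 29}, 145017 (2012).
\bibitem{GG} J. E. Gunn and J. R. Gott, Astrophys. J. {\bf 176}, 1 (1972).
\bibitem{PS} W. H. Press and P. Schechter, Astrophys. J. {\bf 187}, 425 (1974).
\bibitem{LC} C. Lacey and S. Cole, Mon. Not. R. Astron. Soc. {\bf 262}, 627 (1993).
\bibitem{ECF} V. R. Eke, S. Cole and C. S. Frenk, Mon. Not. R. Astron. Soc. {\bf 282}, 263 (1996).
\bibitem{Pace1} F. Pace, J.-C. Waizmann and M. Bartelmann, Mon. Not. R. Astron. Soc. {\bf 406}, 1865 (2010), arXiv:1005.0233.
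\bibitem{Pace2} F. Pace, S. Meyer and M. Bartelmann, JCAP {\bf 10} (2017) 040, arXiv:1708.02477.
\bibitem{Mead} A. J. Mead, Mon. Not. R. Astron. Soc. {\bf 464}, 1282 (2017), arXiv:1606.05345.
\bibitem{NC} A. Nusser and J. M. Colberg, Mon. Not. R. Astron. Soc. {\bf 294}, 457 (1998).
\bibitem{Marra} V. Marra, arXiv:2608.27376.
\bibitem{SV} E. Sefusatti and F. Vernizzi, JCAP {\bf 03} (2011) 047, arXiv:1101.1026.
\bibitem{MOS} J. Matsumoto, S. D. Odintsov and S. V. Sushkov, Phys. Rev. D {\bf 91}, 064062 (2015), arXiv:1501.02149.
\bibitem{FS} B. Farsi and A. Sheykhi, {\it Structure formation in mimetic gravity}, arXiv:2202.04118.
\bibitem{Szafron} D. A. Szafron, J. Math. Phys. {\bf 18}, 1673 (1977).
\bibitem{Heath} D. J. Heath, Mon. Not. R. Astron. Soc. {\bf 179}, 351 (1977).
\bibitem{NSuto} T. T. Nakamura and Y. Suto, Prog. Theor. Phys. {\bf 97}, 49 (1997).
\bibitem{Bern} F. Bernardeau, Astrophys. J. {\bf 392}, 1 (1992); {\bf 427}, 51 (1994).
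\bibitem{BJ} E. Bertschinger and B. Jain, Astrophys. J. {\bf 431}, 486 (1994), astro-ph/9307033.
\bibitem{LK} E. M. Lifshitz and I. M. Khalatnikov, Adv. Phys. {\bf 12}, 185 (1963).
\end{thebibliography}

\end{document}
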